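# A short proof of the error estimate for Fourier source reconstruction in a scattering medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujiwara, Sadiq and Tamasan reconstruct the source in the planar radiative transport equation by truncating the Fourier series of the scattering kernel. Their main theorem bounds the error caused by truncation and noise. We give a short, self-contained proof of a stronger bound. We estimate only the largest Fourier mode of the error, which can be done by iterating the triangle inequality. No weighted sequence spaces or angular regularity of the solution or data are needed. The same argument gives a variant of the reconstruction that converges without a smallness assumption on the scattering.

## 1. The problem and the result

Let $\Omega$ be the unit disc and $\Gamma$ its boundary. We write $\|\cdot\|$ for the norm of $L^2=L^2(\Omega)$, and put $H^1=H^1(\Omega)$. The space $H^{1/2}=H^{1/2}(\Gamma)$ has the norm given by $\|\psi\|_{H^{1/2}}^2=\sum_m(1+m^2)^{1/2}|\hat\psi(m)|^2$.

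The spaces $\ell^pX$ consist of $X$-valued sequences indexed by $n\ge0$, and $c_0X\subset \ell^\infty X$ consists of the sequences tending to zero. Operators on functions act on sequences componentwise. The symbol $\lesssim$ hides an absolute constant.

Consider the transport equation with real coefficients and real solution,
$$
\boldsymbol\theta\cdot\nabla u+a(z)u=\frac1{2\pi}\int_0^{2\pi}k(z,\cos(\theta-\theta'))\,u(z,\theta')\,d\theta'+f(z),
\tag{1}
$$
where $\boldsymbol\theta=(\cos\theta,\sin\theta)$. Write $u=\sum u_ne^{-in\theta}$ and $k(z,\cos\theta)=\sum k_n(z)e^{-in\theta}$, and identify $u$ with $(u_n)_{n\ge0}$. Our $u_n$ is the $u_{-n}$ of [FST]. Set
$$
(Lu)_n=u_{n+1},\qquad (Ku)_n=k_nu_n,\qquad D=\bar\partial+L^2\partial .
$$
Since $\boldsymbol\theta\cdot\nabla=e^{-i\theta}\bar\partial+e^{i\theta}\partial$, equation (1) becomes
$$
(D+aL)u=LKu,\qquad f=2\operatorname{Re}\partial u_1+(a-k_0)u_0 .
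\tag{2}
$$
We know $a$, $k$ and a noisy version $\tilde g$ of $g=u|_\Gamma$, and wish to recover $f$.

### The reconstruction

The algorithm of [FST] builds on [B, ABK, F] and uses two operators.

The first is the *Bukhgeim–Cauchy integral*
$$
(\mathcal B\phi)_n=\sum_{j\ge0}T_j\phi_{n+2j}.
$$
Here $T_0=P$ is the ordinary Cauchy integral, $P\psi(z)=\sum_{m\ge0}\hat\psi(m)z^m$. For $j\ge1$,
$$
T_j\psi(z)=\frac1{2\pi i}\int_\Gamma\psi(\zeta)\,\omega^j\Big(\frac{d\zeta}{\zeta-z}-\frac{d\bar\zeta}{\bar\zeta-\bar z}\Big),
\qquad \omega=\frac{\bar\zeta-\bar z}{\zeta-z}.
$$
For $w\in H^1$ we abbreviate $P(w|_\Gamma)$ to $Pw$.

The second is an *integrating factor*. Extend $a$ by zero and put
$$
\eta(z,\theta)=\frac12\int_{\mathbb R}\operatorname{sgn}(r)\,a(z+re^{i\theta})\,dr=\sum_{j\text{ odd}}\eta_j(z)e^{ij\theta},
\qquad h=2\sum_{j>0}\eta_je^{ij\theta}.
$$
This is the function $h$ of [FST]. Indeed, the function defined there is odd in $\boldsymbol\theta$, has real part $\eta$, and has no negative Fourier modes [F, BS], and these properties determine it. Write
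$$
e^{-h}=\sum_{j\ge0}\alpha_je^{ij\theta},\qquad e^{h}=\sum_{j\ge0}\beta_je^{ij\theta}.
$$
For a sequence of functions $c=(c_j)$, put $c(L)=\sum_jc_jL^j$. The operators $\alpha(L)$ and $\beta(L)$ are called $e^{-G}$ and $e^{G}$ in [FST].

For an integer $M\ge1$, the algorithm has three steps.

1. Define $\tilde u_n$ for $n\ge M$ by $L^M\tilde u=\beta(L)\,\mathcal B\,\alpha(L)L^M\tilde g$.
2. For $n=M-1,\dots,0$, solve the Dirichlet problem
$$
\Delta\tilde u_n=-4\partial\big(\partial\tilde u_{n+2}+(a-k_{n+1})\tilde u_{n+1}\big),\qquad \tilde u_n|_\Gamma=\tilde g_n .
$$
3. Set $f^{(M)}=2\operatorname{Re}\partial\tilde u_1+(a-k_0)\tilde u_0$.

Throughout we write
$$
A=\max\Big\{1,\max_{0\le n\le M}\|a-k_n\|_\infty\Big\},\qquad
\delta=\|g-\tilde g\|_{\ell^2H^{1/2}},\qquad \langle j\rangle=\max(1,j).
$$

### Previous results

Bal and Tamasan [BT] reconstructed $f$ when the anisotropic part of $k$ is small. Stefanov and Uhlmann [StU] proved uniqueness and stability for generic coefficients. Kernels with finitely many Fourier modes were treated without smallness in [FST] and, on simple surfaces, by Bal and Monard [BM].

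The main theorem of [FST] is the following. In it, $\|w\|_{p,q}^2=\sum_n(1+n^2)^p\|w_n\|_{H^q}^2$.

**Theorem A** ([FST, Theorem 6.1]). *Let $a\in C^{2,s}(\overline\Omega)$ and $k\in C^{1,s}_{\rm per}([-1,1];\mathrm{Lip}(\Omega))$ with $s>1/2$. Let $f\in H^1$ and $u\in H^1(\Omega\times S^1)$ satisfy (1), and let $\|\tilde g\|_{\frac12,\frac12}<\infty$. Then*
$$
\|f-f^{(M)}\|^2\le(1+C)^{M+1}\Big(c_1\|L^{M+1}u\|_{\ell^2L^2}^2+c_2\|L^M(g-\tilde g)\|_{\frac12,\frac12}^2+c_3\delta^2\Big),
$$
*where $C$ depends only on $A$, and*
$$
c_1=96(1+\mu)\sigma^4\gamma_M^2,\qquad c_2=4\pi(1+\mu)\sigma^4,\qquad c_3=\max\{2\mu\sigma^4,2\}.
$$
*Here $\mu=2$ and*
$$
\gamma_M=\sup_{n>M}(1+n)\max\{\|k_n\|_\infty,\|\nabla k_n\|_\infty\},\qquad
\sigma=\max_{c\in\{\alpha,\beta,\partial\alpha,\partial\beta\}}\sup_z\sum_{j\ge0}\langle j\rangle|c_j(z)| .
$$

We have corrected two slips of notation.

- The printed definition of $\sigma$ omits the term $j=0$. That would give $\sigma=0$ for $a=0$, contradicting the bound $\|\alpha(L)\|\le\sigma$ from which the constants are derived.
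- The last norm is printed without subscripts. The proof there uses the $H^{1/2}$ norm, and $L^2(\Gamma)$ cannot be meant. For $a=k=u=0$, $M=2$ and $\tilde g=(0,\zeta^m,0,\dots)$ with $m\ge2$, one has $\|f^{(2)}\|^2=2\pi m$.

The proof in [FST] estimates the error in $\ell^2H^1$, which requires angular weights. It uses a six-term energy identity (Theorem 4.1), a weighted gradient estimate (Theorem 4.2), a smoothing lemma for $K$ (Lemma 5.1), and weighted mapping properties of $e^{\pm G}$ (Proposition 2.1 and the appendix). It also quotes Bukhgeim's reproducing formula and a Hölder regularity theorem for $h$. I know of no other proof; the later papers [FST2, FOST] quote these estimates.

### What is new

Put
$$
R_M=\sum_{n>M}\|k_nu_n\|,\qquad
\rho=\max_{c\in\{\alpha,\beta,\partial\alpha,\partial\beta\}}\sup_z\Big(\sum_{j\ge0}\langle j\rangle^2|c_j(z)|^2\Big)^{1/2}.
$$
Then $\rho\le\sigma$, and $\rho\ge1$ because $\alpha_0=1$.

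**Theorem 1.** *Let $a\in C^2(\overline\Omega)$ and $k_n\in L^\infty(\Omega)$. Let $u\in\ell^2H^1$ and $f$ satisfy (2), and let $\tilde g\in\ell^2H^{1/2}$ be arbitrary. Then $\rho<\infty$, the reconstruction is well defined, and*
$$
\|f-f^{(M)}\|\le (C_0A)^{M+1}\rho^2\,(R_M+\delta)
\tag{3}
$$
*with an absolute constant $C_0$.*

**Theorem 1 implies Theorem A.** Its hypotheses are weaker, and Cauchy–Schwarz gives
$$
R_M\le\gamma_M\sum_{n>M}\frac{\|u_n\|}{1+n}\le\frac{\gamma_M}{\sqrt{M+1}}\,\|L^{M+1}u\|_{\ell^2L^2}.
$$
Squaring (3) gives Theorem A with $C=C_0^2A^2$ and the smaller constants
$$
c_1=\frac{2\sigma^4\gamma_M^2}{M+1},\qquad c_2=0,\qquad c_3=2\sigma^4 .
$$
If $k_n=0$ for $n>M$, then $R_M=0$. In that case (3) gives exact reconstruction from exact data, and the stability estimate [FST, Corollary 6.1].

The simplification comes from working in $\ell^\infty H^1$. This suffices because step 2 starts from only two modes. Lemma 2 below, an iterated triangle inequality, then replaces the weighted theory.

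The proof also closes a gap. For general noisy data, $\mathcal B\phi$ does not have trace $\phi$, although the argument in [FST] uses this. For example, $\mathcal B(\bar\zeta,0,\dots)=0$. We use only the identity $P\mathcal B\phi=P\phi$, which always holds.

**Credit.** Iterating an inequality from one Fourier mode to the next is a known technique in tensor tomography; see [PSU] and, with boundary terms, [PS]. Obtaining a holomorphic integrating factor by projecting an odd solution follows [SaU]. The identity $P\mathcal B=P$ is a form of a computation of Sadiq and Tamasan [ST, §4].

The proof of Theorem 1 quotes none of these works. It uses only textbook facts: Poincaré's inequality, the $H^1$ theory of traces and of the Dirichlet problem, the fundamental solution $1/(\pi z)$ of $\bar\partial$, and the fact that $H^1(S^1)$ is a Banach algebra.

## 2. The key estimate

For $w\in H^1$ put $\|w\|_W=\|w\|+\|\partial w\|$. We use this weaker norm only so that the constants involve $\partial\alpha$ and $\partial\beta$ rather than full gradients, as in Theorem A.

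**Lemma 1.** *For $w\in H^1$:*

(a) $\|\partial w\|^2\le\|\bar\partial w\|^2+\|\partial Pw\|^2$;

(b) $\|w\|_{H^1}\lesssim\|\bar\partial w\|+\|Pw\|_{H^1}$;

(c) $\|Pw\|_{H^1}\lesssim\|w\|_W$.

*Proof.* Subtracting the harmonic extension of the trace, write $w=w^\circ+Pw+\bar\psi$, where $w^\circ\in H^1_0$ and $\psi\in H^1$ is holomorphic with $\psi(0)=0$.

Integration by parts gives $\|\partial w^\circ\|=\|\bar\partial w^\circ\|$. It also shows that $\partial w^\circ$ is orthogonal to holomorphic $L^2$ functions, and $\bar\partial w^\circ$ to antiholomorphic ones. Hence
$$
\|\partial w\|^2=\|\partial w^\circ\|^2+\|\partial Pw\|^2,\qquad
\|\bar\partial w\|^2=\|\partial w^\circ\|^2+\|\psi'\|^2 .
\tag{4}
$$
This gives (a). Poincaré's inequality, applied to $w^\circ$ and to the mean-zero function $\psi$, gives (b).

Finally, $Pw\perp\bar\psi$ in $L^2$, so $\|Pw\|\le\|w-w^\circ\|\lesssim\|w\|+\|\partial w^\circ\|$. Together with (4), this gives (c). ∎

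**Lemma 2.** *If $q\in c_0H^1$, then*
$$
\|q\|_{\ell^\infty H^1}\lesssim\|Dq\|_{\ell^1L^2}+\|Pq\|_{\ell^2H^1}.
$$

*Proof.* Put $y_n=\|\bar\partial q_n\|$, $d_n=\|(Dq)_n\|$ and $b_n=\|\partial Pq_n\|$. Since $\bar\partial q_n=(Dq)_n-\partial q_{n+2}$, Lemma 1(a) gives
$$
y_n\le d_n+\sqrt{y_{n+2}^2+b_{n+2}^2}.
$$
Iterate this, using the triangle inequality $\sqrt{(d+t)^2+b^2}\le d+\sqrt{t^2+b^2}$. After $N$ steps,
$$
y_n\le\sum_{j=0}^{N-1}d_{n+2j}+\Big(y_{n+2N}^2+\sum_{j=1}^Nb_{n+2j}^2\Big)^{1/2}.
$$
Let $N\to\infty$, so that $y_{n+2N}\to0$, and apply Lemma 1(b). ∎

## 3. The two operators in the algorithm

**Lemma 3.** *The operator $\mathcal B$ maps $\ell^2H^{1/2}$ boundedly into $c_0H^1$, and*
$$
D\mathcal B\phi=0,\qquad P\mathcal B\phi=P\phi .
$$

*Proof.* Let $\psi$ be smooth. For $j\ge1$ the kernel of $T_j$ is $-d_\zeta(\omega^j)/(2\pi ij)$, so integration by parts gives
$$
T_j\psi(z)=\frac1{2\pi ij}\int_\Gamma\omega^j\,d\psi .
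\tag{5}
$$
Now $\partial_z\omega=\omega/(\zeta-z)$ and $\bar\partial_z\omega=-1/(\zeta-z)$. Differentiating (5) and the Cauchy integral $T_0\psi$, we obtain
$$
\bar\partial T_0\psi=0,\qquad
\partial T_j\psi=-\bar\partial T_{j+1}\psi=\frac1{2\pi i}\int_\Gamma\frac{\omega^j\,d\psi}{\zeta-z}\qquad(j\ge0).
\tag{6}
$$
Since $|\omega|=1$, these derivatives are $O\big(\log\frac2{1-|z|}\big)$. Thus $T_j\psi\in H^1$.

By dominated convergence, (5) is continuous on $\overline\Omega$. For $z\in\Gamma$ we have $\omega=-\bar z\bar\zeta$, so the trace of $T_j\psi$ is a multiple of $\bar z^j$. Hence $PT_j\psi=0$ for $j\ge1$.

This and (6) prove both identities when $\phi$ is a finitely supported sequence of smooth functions. For such $\phi$ the sequence $\mathcal B\phi$ is finitely supported, and Lemma 2 gives
$$
\|\mathcal B\phi\|_{\ell^\infty H^1}\lesssim\|P\phi\|_{\ell^2H^1}\lesssim\|\phi\|_{\ell^2H^{1/2}}.
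$$
The lemma follows by density. The extension is still given by the defining series, convergent in $H^1$, because $T_j\psi(z)$ depends continuously on $\psi\in H^{1/2}$ and the truncations of $\phi$ converge to $\phi$. ∎

**Lemma 4.** *Let $a\in C^2(\overline\Omega)$. Then $\rho<\infty$. The operators $\alpha(L)$ and $\beta(L)$ are bounded and mutually inverse on $c_0H^1$ and on $\ell^2H^1$. They commute with $L$, and*
$$
D\,\alpha(L)=\alpha(L)(D+aL).
\tag{7}
$$
*Moreover,*
$$
\begin{aligned}
\|\alpha(L)w\|_{\ell^1L^2}&\lesssim\rho\|w\|_{\ell^1L^2},\\
\|\alpha(L)w\|_{\ell^2W}&\lesssim\rho\|w\|_{\ell^2H^1},\\
\|\beta(L)w\|_{\ell^\infty W}&\lesssim\rho\|w\|_{\ell^\infty H^1}.
\end{aligned}
\tag{8}
$$

*Proof.* **Regularity.** Put $t=z\cdot\boldsymbol\theta$, $y=z\cdot\boldsymbol\theta^\perp$ and $l=\sqrt{1-y^2}$, so that $|t|<l$. Let $b(y,r,\theta)=a(y\boldsymbol\theta^\perp+r\boldsymbol\theta)$. Then $2\eta=\big(\int_t^l-\int_{-l}^t\big)b\,dr$, and hence
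$$
\partial_t\eta=-a,\qquad
2\partial_y\eta=\Big(\int_t^l-\int_{-l}^t\Big)\partial_yb\,dr-y\int_{-1}^1(\partial_rb)(y,lr,\theta)\,dr .
$$
The last term is the endpoint contribution $-\frac yl\,(b|_{r=l}-b|_{r=-l})$.

For fixed $z$, the $\theta$-derivatives of $t,y,l$ are $y,-t,yt/l$, all bounded by $1$ in absolute value. So $\eta$, $\nabla_z\eta$ and their first $\theta$-derivatives are continuous and bounded on $\Omega\times S^1$.

It follows that $z\mapsto\eta(z,\cdot)$ is a bounded $C^1$ map into $H^1(S^1)$ with bounded derivative. This property survives discarding Fourier modes and exponentiating in the Banach algebra $H^1(S^1)$. It therefore holds for $e^{\pm h}$. By Parseval's identity,
$$
N(c):=\sup_z\Big(\sum_j\langle j\rangle^2|c_j(z)|^2\Big)^{1/2}
$$
is finite for $c=\alpha,\beta$ and their first derivatives. In particular $\rho<\infty$.

**Bounds.** Since $\sum_{j\ge0}\langle j\rangle^{-2}<3$, Cauchy–Schwarz gives
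$$
\Big\|\sum_j|c_jw_{n+j}|\Big\|^2\le N(c)^2\sum_j\frac{\|w_{n+j}\|^2}{\langle j\rangle^2},
\qquad
\sum_j\|c_jw_n\|\le\sqrt3\,N(c)\|w_n\| .
$$
The first inequality bounds the norm of $c(L)$ by $\sqrt3N(c)$ on $\ell^\infty L^2$ and on $\ell^2L^2$. The second does so on $\ell^1L^2$.

The product rule $\partial(c(L)w)=(\partial c)(L)w+c(L)\partial w$ now gives (8). With the same rule for $\bar\partial$, it gives boundedness on $\ell^2H^1$ and $\ell^\infty H^1$. Finitely supported sequences are preserved, and hence so is $c_0H^1$.

**Identities.** The equation $\boldsymbol\theta\cdot\nabla\eta=-a$ gives $\bar\partial\eta_{j+2}+\partial\eta_j=0$ for $j\ge1$. Therefore $\boldsymbol\theta\cdot\nabla h=2\bar\partial\eta_1$. In polar coordinates about $z$,
$$
2\eta_1(z)=\frac1\pi\int_\Omega\frac{a(\zeta)}{\zeta-z}\,d^2\zeta ,
$$
so $\boldsymbol\theta\cdot\nabla h=-a$. Thus $(\bar\partial+e^{2i\theta}\partial)e^{-h}=ae^{i\theta}e^{-h}$. Replacing $e^{i\theta}$ by $L$ in this identity of power series gives
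$$
(\bar\partial\alpha)(L)+L^2(\partial\alpha)(L)=aL\,\alpha(L).
$$
By the product rule, this is (7). In the same way, $e^he^{-h}=1$ shows that $\alpha(L)$ and $\beta(L)$ are inverse to each other, and both commute with $L$. These computations involve only finite sums on finitely supported sequences, and they extend by continuity. ∎

## 4. Proof of Theorem 1

Let $\phi\in\ell^2H^{1/2}$ have harmonic extension $\Phi\in\ell^2H^1$. Then $\alpha(L)\phi$ is the trace of $\alpha(L)\Phi$, so it lies in $\ell^2H^{1/2}$. By Lemmas 3 and 4, step 1 of the algorithm therefore produces functions in $H^1$. So does step 2, and the reconstruction is well defined.

Lemma 1(c) and (8) also give
$$
\|P\alpha(L)\phi\|_{\ell^2H^1}\lesssim\|\alpha(L)\Phi\|_{\ell^2W}\lesssim\rho\|\phi\|_{\ell^2H^{1/2}}.
$$
Combine this with Lemma 2 and the other two bounds in (8). We find that if
$$
q\in c_0H^1,\qquad Dq=\alpha(L)F,\qquad Pq=P\alpha(L)\phi,
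$$
then, with an absolute constant $C_1$,
$$
\|\beta(L)q\|_{\ell^\infty W}\le C_1\rho^2\big(\|F\|_{\ell^1L^2}+\|\phi\|_{\ell^2H^{1/2}}\big).
\tag{9}
$$

We may assume $R_M<\infty$. Put $e=u-\tilde u$ and $x_n=\|e_n\|_W$.

**High modes.** Let
$$
q=\alpha(L)L^Mu-\mathcal B\,\alpha(L)L^M\tilde g\in c_0H^1,
$$
so that $\beta(L)q=L^Me$. By (2), (7) and Lemma 3,
$$
Dq=\alpha(L)L^{M+1}Ku,\qquad Pq=P\alpha(L)L^M(g-\tilde g).
$$
Hence (9) gives
$$
x_n\le C_1\rho^2(R_M+\delta)\qquad(n\ge M).
\tag{10}
$$

**Low modes.** For $n<M$, equation (2) and step 2 give
$$
\Delta e_n=-4\partial\big(\partial e_{n+2}+(a-k_{n+1})e_{n+1}\big),\qquad e_n|_\Gamma=g_n-\tilde g_n .
$$
The $H^1$ estimate for the Dirichlet problem yields $x_n\lesssim x_{n+2}+Ax_{n+1}+\delta$.

Thus $m_n=x_n+x_{n+1}+\delta$ satisfies $m_n\lesssim Am_{n+1}$ for $n<M$. By (10) and $\rho\ge1$, we also have $m_M\lesssim\rho^2(R_M+\delta)$. Therefore
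$$
\|f-f^{(M)}\|\le2x_1+Ax_0\le2Am_0\le(C_0A)^{M+1}\rho^2(R_M+\delta).
$$
This proves Theorem 1, and with it Theorem A. ∎

## 5. Two further consequences

Nothing in this section is needed for Theorem 1.

### Convergence without smallness

The exponential factor in (3) comes only from step 2, and a small change to that step removes it. Let $K_M$ be $K$ with $k_n$ replaced by $0$ for $n>M$.

**Theorem 2.** *In addition to the hypotheses of Theorem 1, assume $\kappa=\sum_{n\ge1}\|k_n\|_\infty<\infty$. Then the problem*
$$
(D+aL)u^\sharp=LK_Mu^\sharp,\qquad P\alpha(L)u^\sharp=P\alpha(L)\tilde g
\tag{11}
$$
*has a unique solution $u^\sharp\in c_0H^1$. The function $f_M^\sharp=2\operatorname{Re}\partial u_1^\sharp+(a-k_0)u_0^\sharp$ satisfies*
$$
\|f-f_M^\sharp\|\le\Lambda\,(R_M+\delta),\qquad
\Lambda=(2+\|a-k_0\|_\infty)\,C_1\rho^2e^{C_1\rho^2\kappa}.
$$
*In particular, $f_M^\sharp\to f$ in $L^2$ as $M\to\infty$ and $\delta\to0$. Also $\|f\|\le\Lambda\|g\|_{\ell^2H^{1/2}}$.*

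*Proof.* By (7), problem (11) is equivalent to the following problem for $v=\alpha(L)u^\sharp$:
$$
Dv=\alpha(L)LK_M\beta(L)v,\qquad Pv=P\alpha(L)\tilde g .
$$
The $n$-th component of $\alpha(L)LK_M\beta(L)v$ vanishes for $n\ge M$ and involves only the $v_j$ with $j>n$. By Lemma 3 we may take $L^Mv=\mathcal B\alpha(L)L^M\tilde g$, as in step 1.

For $n=M-1,\dots,0$, the equations then prescribe $\bar\partial v_n\in L^2$ and $Pv_n\in H^1$. Convolution with $1/(\pi z)$ gives an $H^1$ function with the required $\bar\partial$-derivative. Adding a holomorphic function gives it the required $Pv_n$. This proves existence.

Now let $u^\sharp$ be any solution, and put $e=u-u^\sharp$ and $x_n=\|e_n\|_W$. Then
$$
(D+aL)e=LK_Me+L(K-K_M)u .
$$
Apply (9) to $q=\alpha(L)L^ne$, with $F=L^n(D+aL)e$ and $\phi=L^n(g-\tilde g)$. This gives
$$
x_n\le C_1\rho^2S_n,\qquad S_n=R_M+\delta+\sum_{n<j\le M}\|k_j\|_\infty x_j .
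$$
Hence $S_{n-1}\le(1+C_1\rho^2\|k_n\|_\infty)S_n$, while $S_n=R_M+\delta$ for $n\ge M$. Therefore
$$
x_n\le C_1\rho^2e^{C_1\rho^2\kappa}(R_M+\delta)\qquad\text{for all }n .
$$
The error bound follows from $\|f-f_M^\sharp\|\le2x_1+\|a-k_0\|_\infty x_0$. The case $u=0$, $\tilde g=0$ gives uniqueness.

Finally, $R_M\to0$ because $\kappa<\infty$. For the last assertion, take $\tilde g=0$ and let $M\to\infty$. ∎

The kernels in Theorem A satisfy $\|k_n\|_\infty=O(n^{-1-s})$, so Theorem 2 applies to all of them.

Theorem 6.2 of [FST] asserts convergence when the anisotropy is small and the noise is confined to modes above $M$, so that $\delta\to0$. Its proof takes the reconstructed sequence to solve the truncated first-order system with trace $\tilde g$. Such a sequence solves (11), so Theorem 2 gives the same conclusion without smallness. For data admitting no such sequence, our convergence statement concerns the modified algorithm (11). We make no convergence claim about the original step 2 in that case.

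### The weighted gradient estimate

Although we did not need it, the gradient estimate of [FST] also follows from Lemma 1. Let $Dv=F$, with $\|v\|_{\frac12,1}$ and $\|F\|_{1,0}$ finite. Put $p_n=\|\partial v_n\|$ and $b_n=\|\partial Pv_n\|$.

By (4), the number $y_n=(p_n^2-b_n^2)^{1/2}$ is at most $\|\bar\partial v_n\|\le p_{n+2}+\|F_n\|$. Hence
$$
p_n^2-p_{n+2}^2\le2y_n(y_n-p_{n+2})+b_n^2\le2p_n\|F_n\|+\pi\|v_n|_\Gamma\|_{H^{1/2}}^2 .
$$
Multiply by $1+\lfloor n/2\rfloor$, which is at most $(1+n^2)^{1/2}$, and sum over $n$. The left side telescopes to $\tau^2$, where $\tau=\|\partial v\|_{\ell^2L^2}$. Thus
$$
\tau^2\le2\tau\|F\|_{1,0}+\pi\|v|_\Gamma\|_{\frac12,\frac12}^2 .
$$
In [FST, Theorem 4.2] one has $F=Bv+\mathbf f$, and the hypotheses there give $\|Bv\|_{1,0}\le\epsilon(\tau+\|v|_\Gamma\|_{0,\frac12})$. Substituting,
$$
(1-2\epsilon)\tau^2\le2\big(\epsilon\|v|_\Gamma\|_{0,\frac12}+\|\mathbf f\|_{1,0}\big)\tau+\pi\|v|_\Gamma\|_{\frac12,\frac12}^2 .
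$$
This implies the quadratic inequality for $\tau$ that is the content of that theorem.

## References

[ABK] E. V. Arbuzov, A. L. Bukhgeim, S. G. Kazantsev, *Two-dimensional tomography problems and the theory of A-analytic functions*, Siberian Adv. Math. 8 (1998).

[B] A. L. Bukhgeim, *Inversion formulas in inverse problems*, in M. M. Lavrent'ev and L. Ya. Savel'ev, *Linear Operators and Ill-Posed Problems*, Plenum, 1995.

[BM] G. Bal, F. Monard, *Inverse source problems in transport via attenuated tensor tomography*, arXiv:1908.06508.

[BS] J. Boman, J.-O. Strömberg, *Novikov's inversion formula for the attenuated Radon transform—a new approach*, J. Geom. Anal. 14 (2004).

[BT] G. Bal, A. Tamasan, *Inverse source problems in transport equations*, SIAM J. Math. Anal. 39 (2007).

[F] D. V. Finch, *The attenuated X-ray transform: recent developments*, in *Inside Out*, MSRI Publ. 47, Cambridge Univ. Press, 2003.

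[FOST] H. Fujiwara, D. Omogbhe, K. Sadiq, A. Tamasan, *Inversion of the momenta Doppler transform in two dimensions*, arXiv:2307.10758.

[FST] H. Fujiwara, K. Sadiq, A. Tamasan, *A Fourier approach to the inverse source problem in an absorbing and anisotropic scattering medium*, arXiv:1907.07423. Numbering and comments refer to the arXiv text.

[FST2] H. Fujiwara, K. Sadiq, A. Tamasan, *Numerical reconstruction of radiative sources in an absorbing and non-diffusing scattering medium in two dimensions*, arXiv:1908.09133.

[PS] G. P. Paternain, M. Salo, *A sharp stability estimate for tensor tomography in non-positive curvature*, arXiv:2001.04334.

[PSU] G. P. Paternain, M. Salo, G. Uhlmann, *Invariant distributions, Beurling transforms and tensor tomography in higher dimensions*, arXiv:1404.7009.

[SaU] M. Salo, G. Uhlmann, *The attenuated ray transform on simple surfaces*, J. Differential Geom. 88 (2011).

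[ST] K. Sadiq, A. Tamasan, *On the range of the planar X-ray transform on the Fourier lattice of the torus*, arXiv:2201.10926.

[StU] P. Stefanov, G. Uhlmann, *An inverse source problem in optical molecular imaging*, Anal. PDE 1 (2008).
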